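\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\eps}{\epsilon}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{The Pass Complexity of Estimating\\ Minimum Spanning Trees in Metric Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weight of the minimum spanning tree is one of the original benchmarks for
algorithms on streams of points. In low dimension it can be estimated to a
$1\pm\eps$ factor in one pass and polylogarithmic space. In high dimension
this is impossible, and Chen, Cohen-Addad, Jayaram, Levi and Waingarten asked
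how many passes are needed. Their algorithm uses $n^{O(\delta)}$ space and
$\tilde O(1/(\eps\delta))$ passes, and their lower bound applies only to a
single pass.

We answer the question up to a constant factor. For every integer $k\ge1$, the
optimal number of passes with $\tilde O(n^{1-1/k})$ space is
$\Theta(1+1/(\eps k))$. In particular, $O(1/\eps)$ passes suffice in
polylogarithmic space. We also show that two passes suffice in
$n^{1-\tilde\Omega(\eps^2)}$ space, whereas one pass needs $\Omega(n)$ bits.
The algorithm works in every metric space, and for $\ell_1$ and $\ell_2$ it
also allows deletions. Its sampling step resembles the streaming graph
sparsification of Ahn and Guha.
\end{abstract}

\section{Introduction}

Indyk~\cite{indyk} initiated the study of geometric optimization over a stream
of $n$ points in $\{1,\dots,\Delta\}^d$. One of his problems was to estimate
the weight $W$ of a minimum spanning tree (MST). Frahling, Indyk and
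Sohler~\cite{fis} gave a one pass $(1\pm\eps)$-approximation, with space
exponential in $d$. With space polynomial in $d$ and $\log(n\Delta)$, Chen,
Jayaram, Levi and Waingarten~\cite{cjlw} obtained a factor of
$\tilde O(\log n)$.

The closest earlier work is by Chen, Cohen-Addad, Jayaram, Levi and
Waingarten~\cite{ccjlw}. They proved that one pass needs $\Omega(\sqrt n)$
space to beat the factor $1.1$, and they asked how many passes a
$(1+\eps)$-approximation requires. Their algorithm with $p$ passes and
$n^{O(\delta)}d^{O(1)}$ space has error $O((\log p)/(\delta p))$. In
polylogarithmic space this bound asks for a number of passes that grows with
$n$, even when $\eps$ is fixed. Their method also depends on partitioning space
by a grid, which a general metric does not offer. We know of no later
improvement to the multi-pass bound.

Our sampling step resembles the graph sparsifier of Ahn and Guha~\cite{ag}. The right
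sampling probability for an edge is inversely proportional to its connectivity
in the whole graph, which a streaming algorithm does not know. They showed that
one may instead measure connectivity on one side of the edge in the stream, and
let the stored sample make the decisions. The price is a harmonic sum in the
sample size. Like them, we let the stored sample set the sampling rate.
We regard a point as well connected
if another point is close to it. Our sparsifier is too large to store, so a new
point cannot be compared with it. We therefore measure connectivity to the
\emph{later} points, which a stored point can do by watching the stream. Any
small part of the sparsifier can then be recovered in one pass.

Related devices appear in Meyerson's sampling by distance~\cite{meyerson}, in
reverse online leverage scores~\cite{bdm}, and in the distinct elements
algorithms of~\cite{gt,cvm}. Counting the small components of a graph by
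sampling several of their vertices at once appears in~\cite{hp}.

\paragraph{Our Results:}
For every integer $k\ge1$ we obtain a $(1\pm\eps)$-approximation of $W$, in any
metric space, with $O(1+1/(\eps k))$ passes and
$n^{1-1/k}\,\poly(\log(n\Delta)/\eps)$ stored points. Two passes are enough
once $k$ is of order $\eps^{-2}\log(2/\eps)$. For $\ell_1$ and $\ell_2$ the
same bounds hold, up to a factor $\poly(d)$ in space, in the model with
deletions used in~\cite{ccjlw}. A short reduction from a theorem of Assadi and
N~\cite{an} shows that for fixed $\eps$ and $k$ the number of passes is optimal
up to an absolute constant, already for Euclidean points without deletions.
Finally, one pass needs $\Omega(n)$ bits for any fixed factor below $\sqrt2$.
Thus for fixed $\eps\le1/6$, the least number of passes that permits sublinear
space is exactly two.

\section{Background and Notation}

The input is a sequence $P=(x_1,\dots,x_n)$, $n\ge3$, in a metric space whose
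nonzero distances lie in $[1,\Delta]$. It is fixed before the algorithm tosses
its coins, and every pass presents it in the same order. The algorithm knows
$n$ and $\Delta$ and can compute distances between points in memory. We write
$B(y,\rho)$ for the closed ball and assume $W>0$. A set is
\emph{$a$-separated} if all its pairwise distances exceed $a$. Logarithms are
binary unless written $\ln$.

Let $c(r)$ be the number of components of the graph on $P$ that joins points at
distance at most $r$. As in~\cite{crt,cs}, Kruskal's algorithm gives
\begin{equation}\label{eq:int}
W=\int_0^\infty (c(r)-1)\,dr .
\end{equation}
A walk around the MST has length $2W$. Shortcutting it shows that
\begin{equation}\label{eq:pack}
ma\le 2W\quad\text{if $m\ge2$ points of $P$ have pairwise distances at least $a$.}
\end{equation}

\begin{theorem}[\cite{br}]\label{thm:br}
Let $\lambda\ge4$ be even and let $X$ be a sum of $\lambda$-wise independent
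variables in $[0,1]$, with mean $\mu$. Then
$\Prob[|X-\mu|\ge A]\le 8((\lambda\mu+\lambda^2)/A^2)^{\lambda/2}$.
\end{theorem}

We use two consequences. The event $X\ge2\mu+4\lambda$ has probability at most
$8\cdot2^{-\lambda}$. So does the event $X=0$ when $\mu\ge8\lambda$.

Fix $\eps\in(0,1)$ and an integer $1\le k\le\log n$. (For larger $k$ the space
bound allows us to store the input.) Let $\eta$ be $\eps$ divided by a large
absolute constant. A \emph{scale} is a number $2^{\eta j}\in[\eta,2\Delta]$
with $j$ an integer, and $L$ is the number of scales. Let $\lambda$ be the
least even integer that is at least $4\log(nL)+20$, and let $K$ be the least
power of two that is at least $L$. Put
\[
\beta=\frac{512\lambda\ln n}{\eta},\qquad
M=\lceil16K\beta L^2\rceil,\qquad
s=\lceil 800M^2L\log(2n)\,n^{1-1/k}\rceil .
\]
Apart from the factor $n^{1-1/k}$, all of these are
$\poly(\log(n\Delta)/\eps)$. At scale $r$ we write $N_r=\beta(1+W/r)$. Note
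that $N_r\le2\beta W/r$ when $r\le W$.

\section{A Multi-pass Streaming Algorithm}

The scales are processed in parallel. Fix a scale $r$ and put
$\theta=\eta r/(64\lambda)$. Let $Q$ be the least power of two that is at least
$\max(n,\Delta)$. Two independent, $\lambda$-wise independent hash functions of
the stream position give each point $x$ two values $u(x)$ and $\key(x)$,
uniform in $\{1/Q,2/Q,\dots,1\}$.

\begin{definition}
A point $x$ is \textbf{alive} from its arrival until some later point arrives
at distance less than $\theta u(x)$ from it. $H(t)$ is the set of points alive
after $x_t$ is processed. The \textbf{sparsifier} is $H=H(n)$, and
$H^+=\bigcup_tH(t)$. The graph $G$ on $H$ joins points at distance at most $r$.
\end{definition}

We want to count the components of $G$. The first pass draws \emph{seeds} from
$H$, and the other passes explore $G$ from the seeds. Define the
\emph{crowding radius}
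\[
D(y)=\min\{\rho:\ |B(y,\rho)\cap H(t)|\ge M\text{ for some }t\},
\]
with $D(y)=\infty$ if there is no such $\rho$. By the triangle inequality,
$D(y)\le D(z)+\dist(y,z)$. A point $y\in H$ is \emph{saturated} if
$D(y)\le(1+\eta)r$. Otherwise, let $\rho(y)$ be the largest of the radii
\[
(1+\eta)r,\ 2r,\ 4r,\ \dots,\ Kr
\]
that is smaller than $D(y)$. To \emph{fetch} $y$ is to learn either that it is
saturated, or the radius $\rho(y)$ and the set $H\cap B(y,\rho(y))$.
Section~\ref{sec:space} shows that this takes one pass. Let $\Gamma(y)$ be the
component of $y$ in the subgraph of $G$ induced by the fetched set.

The \emph{exploration} from $a\in H$ starts with $E_0=\{a\}$. Pass $i+2$
fetches the points of $E_i$, and $E_{i+1}=\bigcup_{y\in E_i}\Gamma(y)$. The
exploration \emph{aborts} if it fetches a saturated point or has to fetch more
than $M$ points in one pass. If it completes pass $p$, it \emph{settles} the
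set
\[
T(a)=\bigcup_{y\in E_{p-2}}\{z\in\Gamma(y):\ \dist(y,z)\le\rho(y)-r\}.
\]
This set contains $E_{p-2}$, and hence $a$. It lies in the component of $a$,
and all neighbors in $G$ of its points are known.

\begin{definition}
Let $C$ be a component of $G$. Repeatedly choose the earliest point of $C$ that
is not settled by the explorations from the points chosen so far. $C$ is
\textbf{countable} if this settles all of $C$ with at most $k$ choices and no
abort. The chosen points form its \textbf{witness set} $A(C)$.
\end{definition}

These notions do not depend on the keys. If $C$ is countable and $A(C)$
consists of seeds, the algorithm knows all points of $C$ and all their
neighbors. It can then replay the rule in the definition. So it can list
exactly the countable components whose witnesses are all seeds.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
{\bf Stream-MST}\quad(steps 1--3 run for every scale $r$)
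\begin{enumerate}
\item Pass 1. Start with $S=\emptyset$ and $q=1$. When $x$ arrives:
\begin{enumerate}
\item remove from $S$ every $y$ with $\dist(x,y)<\theta u(y)$;
\item if $\key(x)\le q$, add $x$ to $S$;
\item while $|S|>s$, halve $q$ and remove the points with key above $q$.
\end{enumerate}
\item If $q=1$, then $S=H$. Let $\hat c_r$ be the number of components of $G$.
\item If $q<1$, explore from every seed $a\in S$ in passes $2,\dots,p$. Let
$\hat c_r=\sum q^{-|A(C)|}$, summed over the countable $C$ with
$A(C)\subseteq S$.
\item Output $\hat W=\sum_r(2^\eta-1)\,r\,(\hat c_r-1)$.
\end{enumerate}}}
\medskip

The first of our two theorems gives the accuracy and the second gives the
space.

\begin{theorem}\label{thm:error}
There is an absolute constant $C_0$ with the following property. Suppose that
$p\ge2+C_0/(\eps k)$, or that $p=2$ and $k\ge C_0\eps^{-2}\log(2/\eps)$. Then
$\hat W\in(1\pm\eps)W$ with probability at least $0.9$.
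\end{theorem}

\begin{theorem}\label{thm:space}
Stream-MST makes $p$ passes and stores
$n^{1-1/k}\,\poly(\log(n\Delta)/\eps)$ points and additional bits.
\end{theorem}

It helps to recall the earlier proofs. Czumaj and Sohler~\cite{cs} observed
that components with more than a logarithmic number of well separated points
contribute little to~\eqref{eq:int}. Smaller components can matter, and a
breadth-first search needs logarithmically many passes to cross them. Chen et
al.~\cite{ccjlw} shorten the search by storing the largest ball around the
starting point that fits in $n^{O(\delta)}$ space. They lose a factor
$1/\delta$ in accounting for the balls that overflow.

We keep their idea of storing balls, but fetch one around every point reached.
A component that is still unexplored must then contain long paths that run
close to crowded balls. The main new step, Lemma~\ref{lem:moat}, shows that the
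total length of such paths over \emph{all} scales is small, although $M$ is
only polylogarithmic. The martingale argument of~\cite{ag} is not needed,
because whether a point survives does not depend on the coins of other points.
The one adaptive quantity is $q$, and it takes few values.

\section{Proof of Theorem \ref{thm:error}}

\subsection{The Sparsifier at a Single Scale}

We begin with the harmonic sum. It is the analogue of the space bound
in~\cite{ag}, and it is the usual bound for greedy online Steiner
trees~\cite{iw}.

\begin{lemma}\label{lem:harm}
Let $Y$ be a subsequence of $P$. For $y\in Y$ let $f(y)$ be the distance to the
nearest later point of $Y$, with $f=\infty$ for the last point. Then
$\sum_{y\in Y}\min(1,f(y)/\theta)\le 1+2W\ln n/\theta$.
\end{lemma}

\begin{proof}
Let $f_j$ be the $j$-th largest finite value. The $j$ points with the largest
finite values, together with the last point, have pairwise distances at least
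$f_j$. By~\eqref{eq:pack}, $f_j\le2W/(j+1)$. Sum over $1\le j<n$.
\end{proof}

\begin{lemma}\label{lem:sparse}
With probability at least $0.99$, the following hold at every scale $r$.
\begin{itemize}
\item[(P1)] Every point of $P$ is within $\eta r/4$ of $H$, and every point of
$H^+$ is within $\eta r/4$ of $P$.
\item[(P2)] $|H(t)|\le N_r$ for all $t$.
\item[(P3)] Let $B_1,\dots,B_m$ be balls centered in $H$. Suppose that each
$B_i$ contains at least $M$ points of some $H(t_i)$, and that the sets
$B_i\cap H^+$ are pairwise more than $\eta r$ apart. Then $m\le N_r/M$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $e_t(y)$ be the distance from $y$ to the nearest point that arrives after
$y$ and no later than time $t$, or $\infty$ if there is none. A point $y$ that
has arrived is alive at time $t$ exactly when $\theta u(y)\le e_t(y)$. This is
certain if $e_t(y)\ge\theta$. Otherwise its probability lies between
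$e_t(y)/(2\theta)$ and $e_t(y)/\theta$, since $Q\ge\theta$ and nonzero
distances are at least $1$.

Here $H^+=P$, so only the first half of (P1) needs proof. Fix $y_0\in P$ and
let $y_{i+1}$ be the nearest later point of $y_i$. Let $j$ be the largest index
with $\sum_{i<j}e_n(y_i)\le\eta r/4$. Then $y_0,\dots,y_j$ are within
$\eta r/4$ of $y_0$. If one of them has $e_n\ge\theta$, it is in $H$. If not,
then $\sum_{i\le j}e_n(y_i)>\eta r/4$, so the expected number of them in $H$ is
at least $\eta r/(8\theta)=8\lambda$. One of them is therefore in $H$, except
with probability $8\cdot2^{-\lambda}$.

Next consider a time $t$ and a ball centered in $P$. Let $Y$ be the set of
points of the ball that arrive by time $t$, and put
$\mu(Y,t)=\sum_{y\in Y}\min(1,e_t(y)/\theta)$. Except with probability
$8\cdot2^{-\lambda}$,
\begin{equation}\label{eq:alive}
|Y\cap H(t)|\le2\mu(Y,t)+4\lambda .
\end{equation}
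There are at most $n^3$ pairs $(Y,t)$. The total failure probability so far is
at most $8L(n+n^3)2^{-\lambda}<0.01$.

Put $\mu^*=1+2W\ln n/\theta$. Applying \eqref{eq:alive} and
Lemma~\ref{lem:harm} to a whole prefix gives
$|H(t)|\le2\mu^*+4\lambda\le N_r$, which is (P2).

For (P3), let $Y_i$ be the points of $B_i$ that arrive by time $t_i$. Since
$M\ge8\lambda$, \eqref{eq:alive} gives $\mu(Y_i,t_i)\ge M/4$. Define $f$ as in
Lemma~\ref{lem:harm} for $\bigcup_iY_i$. If $y\in Y_i$ and $f(y)<\theta$, the
point that attains $f(y)$ is also in $Y_i$, because $\theta\le\eta r$. So it
arrives by time $t_i$, and $e_{t_i}(y)\le f(y)$. Hence
$mM/4\le\sum_i\mu(Y_i,t_i)\le\mu^*\le N_r/4$.
\end{proof}

From now on we assume (P1)--(P3) and use nothing else about the sets $H(t)$.
For $y\in H^+$, fix a point $\pi(y)\in P$ within distance $\eta r/4$. Call a
component of $G$ \emph{light} if it has at most $M$ points and none of them is
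saturated. No exploration aborts in a light component.

\begin{lemma}\label{lem:sandwich}
The number of components of $G$ lies between $c((1+2\eta)r)$ and
$c((1-\eta)r)$. At least $c((1+2\eta)r)-2N_r/M$ of them are light.
\end{lemma}

\begin{proof}
Map each point of $P$ to a point of $H$ within $\eta r/4$. Points at distance
at most $(1-\eta)r$ get equal or adjacent images. Each $y\in H$ is equal or
adjacent to the image of $\pi(y)$. This proves the upper bound.

Let $U$ be a component of $P$ at threshold $(1+2\eta)r$. By (P1), the set
$H_U=H\cap\pi^{-1}(U)$ is nonempty and is a union of components of $G$. This
proves the lower bound.

By (P2), at most $N_r/M$ sets $H_U$ have more than $M$ points. From each $H_U$
that contains a saturated point, choose one such point $y$. The ball
$B(y,(1+\eta)r)$ contains $M$ points of some $H(t)$, and $\pi$ maps all its
points in $H^+$ into $U$. For different $U$ these sets of points are more than
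$(1+2\eta)r-\eta r/2>\eta r$ apart. By (P3), there are at most $N_r/M$ such
$U$. Every other $H_U$ contains a light component.
\end{proof}

\subsection{A Single Component}

Call a component \emph{long} if it is light but not countable. We show that a
long component contains a large separated set, where a point counts for more
when its crowding radius is small.

Let $C$ be light, and let $h$ be the hop distance in $G$. For $y\in C$ put
\[
R(y)=\min(K,D(y)/r),\qquad J(y)=\lfloor\rho(y)/r\rfloor,
\]
and write $\Phi(X)=\sum_{x\in X}1/R(x)$. The definitions give
\[
R(y)>1,\qquad |R(y)-R(z)|\le h(y,z),\qquad J(y)\ge\max(1,R(y)/2).
\]
Also, $\Gamma(y)$ contains every point within $J(y)$ hops of $y$.

\begin{lemma}\label{lem:paths}
Let $I\subseteq C$ with $|I|\ge2$. Suppose that all distinct $y,z\in I$ satisfy
$h(y,z)\ge2$ and $h(y,z)\ge\min(R(y),R(z))/2$. Then $C$ contains an
$r$-separated set $X$ with $\Phi(X)\ge|I|/26$.
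\end{lemma}

\begin{proof}
Since $|R(y)-R(z)|\le h(y,z)$, we have $h(y,z)\ge\max(R(y),R(z))/3$. For each
$y\in I$, take a path with fewest hops from $y$ to another point of $I$. Select
its vertices at the even positions $0,2,4,\dots$ up to $R(y)/12$. At least
$R(y)/24$ vertices are selected, and each has $R\le13R(y)/12$. They contribute
at least $1/26$ to $\Phi$.

Vertices selected from one path are at least two hops apart. Consider vertices
selected for $y$ and for $z\ne y$, and let $R^*=\max(R(y),R(z))$. If both are
at position $0$, they are at least two hops apart by assumption. Otherwise
$R^*\ge24$, and they are at least $R^*/3-R^*/6\ge4$ hops apart. So the selected
vertices are distinct and pairwise nonadjacent, which makes them $r$-separated.
\end{proof}

\begin{lemma}\label{lem:long}
Let $C$ be long. If $p\ge3$, then $C$ contains an $r$-separated set $X$ with
$\Phi(X)\ge k(p-2)/104$. If $p=2$, then $C$ contains an $\eta r$-separated set
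$X$ with $\Phi(X)\ge k/52$.
\end{lemma}

\begin{proof}
Run the witness rule until all of $C$ is settled. No exploration aborts, so the
rule chooses a set $A$ with $|A|>k$.

Case 1: $p\ge3$. Let $G^*$ be the graph on $C$ that joins $y$ and $z$ when
$h(y,z)\le\min(J(y),J(z))$. It contains $G[C]$, so it is connected. In the
exploration from $a$, the set $E_i$ contains the ball of radius $i$ around $a$
in $G^*$. Since $T(a)\supseteq E_{p-2}$, the points of $A$ are pairwise at
distance at least $p-1$ in $G^*$.

For each $a\in A$, take a shortest path in $G^*$ to another point of $A$, and
select its vertices at the even positions up to $(p-3)/2$. This selects
$\lfloor(p-3)/4\rfloor+1\ge(p-2)/4$ vertices for each $a$, including $a$
itself. Any two selected vertices are at distance at least $2$ in $G^*$. They
therefore satisfy $h(y,z)>\min(J(y),J(z))$, and Lemma~\ref{lem:paths} applies
to the selected set.

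Case 2: $p=2$. Now $T(a)$ contains $H\cap B(a,\eta r)$ and every point within
$J(a)-1$ hops of $a$. Hence $A$ is $\eta r$-separated, and $h(a,a')\ge J(a)$
whenever $a$ is chosen before $a'$. If at least half of the points of $A$ have
$R\le2$, then $\Phi(A)\ge k/4$. Otherwise more than $|A|/2\ge1$ of them have
$R>2$, and so $J\ge2$. Apply Lemma~\ref{lem:paths} to these points.
\end{proof}

\subsection{Charging Across Scales}

By~\eqref{eq:pack}, a separated set at one scale can be charged to the tree.
Doing this separately at each scale would lose a logarithmic factor. We avoid
the loss for points near crowded balls. Each point is charged to a moat around
it, in the sense of~\cite{gw}, from which we first remove the surroundings of
the crowded balls of much smaller scales. Those balls are so few that little is
removed. A subscript $r$ now indicates the scale.

\begin{lemma}\label{lem:moat}
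Let $\eta\le\sigma\le1$ and $2\le\kappa\le K$. For each scale $r\le W$, let
$X_r\subseteq H_r$ be a $\sigma r$-separated set on which $D_r\le\kappa r$.
Then
\[
\sum_{r\le W}\eta r|X_r|=O\!\left(\sigma^{-1}\log(\kappa/\sigma)\right)W .
\]
\end{lemma}

\begin{proof}
Embed $P$ and all the sets $H_r$ isometrically in $\ell_\infty$, and take balls
there. Walking around the MST along straight segments gives a $1$-Lipschitz
curve $\gamma:[0,2W]\to\ell_\infty$ that visits every point of $P$.

Let $Z_r$ be a maximal $3\kappa r$-separated subset of $X_r$. Property (P3),
applied to the balls $B(z,\kappa r)$ with $z\in Z_r$, gives
$|Z_r|\le N_r/M\le2\beta W/(Mr)$. Put $g=32\kappa/\sigma$ and
\[
O_r=\bigcup_{z\in Z_r}B(z,4\kappa r),\qquad
O_r^-=\bigcup_{r'\le r/g}O_{r'},\qquad
I_r=\gamma^{-1}(O_r\setminus O_r^-).
\]
We bound the Lebesgue measure $|I_r|$ from above and from below.

Fix $v\in[0,2W]$, and let $r_0$ be the least scale with
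$\gamma(v)\in O_{r_0}$, if there is one. Then $v\in I_r$ forces
$r_0\le r<gr_0$, which holds for at most $\eta^{-1}\log g+1$ scales. Therefore
\begin{equation}\label{eq:upper}
\sum_{r\le W}\eta|I_r|\le2W(\log g+1).
\end{equation}

Now fix a scale with $|X_r|\ge2$. The points $\pi(x)$, $x\in X_r$, are
$\sigma r/2$-separated. So the balls $b_x=B(\pi(x),\sigma r/8)$ are pairwise
more than $\sigma r/4$ apart. By the maximality of $Z_r$, they lie in $O_r$.
Each ball that makes up $O_r^-$, say at scale $r'$, has diameter at most
$8\kappa r'\le\sigma r/4$. It therefore meets at most one $b_x$.

The function $\varphi_x(v)=\dist(\pi(x),\gamma(v))$ is $1$-Lipschitz. It takes
every value in $[0,\sigma r/8]$, because $\gamma$ visits $\pi(x)$ and also a
point more than $\sigma r/2$ away. The values it takes while $\gamma$ is in one
ball of scale $r'$ lie in an interval of length $8\kappa r'$. A $1$-Lipschitz
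function does not increase measure. Hence $\gamma^{-1}(b_x\setminus O_r^-)$ has
measure at least $\sigma r/8$ minus the sum of $8\kappa r'$ over the balls of
$O_r^-$ that meet $b_x$. Summing over $x$,
\[
|I_r|\ \ge\ \frac{\sigma r}{8}|X_r|-\sum_{r'\le W}8\kappa r'|Z_{r'}|
\ \ge\ \frac{\sigma r}{8}|X_r|-\frac{16\kappa\beta LW}{M}
\ \ge\ \frac{\sigma r}{8}|X_r|-\frac WL .
\]
With~\eqref{eq:upper}, the scales with $|X_r|\ge2$ contribute at most
$(8/\sigma)(2\log g+3)W$ to the sum in the lemma. The other scales contribute
at most $\sum_{r\le W}\eta r\le2W$.
\end{proof}

\begin{lemma}\label{lem:total}
Let $\ell_r$ be the number of long components at scale $r$. Under either
hypothesis of Theorem~\ref{thm:error}, with $C_0$ large enough,
$\sum_{r\le W}\eta r\ell_r\le\eps W/2$.
\end{lemma}

\begin{proof}
Put $\sigma=1$ if $p\ge3$, and $\sigma=\eta$ if $p=2$. Let $X_r$ be the union
of the sets that Lemma~\ref{lem:long} gives for the long components. Different
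components are more than $r$ apart, so $X_r$ is $\sigma r$-separated.

For $r\le W$, applying \eqref{eq:pack} to $\pi(X_r)$ gives
$|X_r|\le4W/(\sigma r)$. So the points with $R=K$ contribute at most
$4LW/(\sigma K)\le4W/\sigma$ to $\sum_r\eta r\Phi(X_r)$. Every other point has
$\kappa/2<R\le\kappa$ for one $\kappa\in\{2,4,\dots,K\}$, and then
$D\le\kappa r$. Applying Lemma~\ref{lem:moat} for each $\kappa$,
\[
\sum_{r\le W}\eta r\,\Phi(X_r)
\le\frac{4W}{\sigma}+\sum_\kappa\frac2\kappa\,
O\!\left(\frac{\log(\kappa/\sigma)}{\sigma}\right)W
=O\!\left(\frac{\log(2/\sigma)}{\sigma}\right)W .
\]
By Lemma~\ref{lem:long}, $\sum_r\eta r\ell_r$ is $O(W/(k(p-2)))$ for $p\ge3$,
and $O(W\log(2/\eta)/(\eta k))$ for $p=2$. Recall that $\eta$ is a constant
multiple of $\eps$.
\end{proof}

\subsection{Error Bound for $\hat c_r$ and $\hat W$}

\begin{lemma}\label{lem:sample}
With probability at least $0.98$ over the keys, the following holds at every
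scale. Either $q=1$, or $r\le W$ and $\hat c_r$ is within $N_r/M$ of the number
of countable components.
\end{lemma}

\begin{proof}
Throughout the first pass, $S=\{y\in H(t):\key(y)\le q\}$. Let
$N'=\min(N_r,n)$, and let $q_0\le1$ be the largest power of $1/2$ with
$q_0N'\le s/4$. Then $q_0\ge1/n$. By (P2) and Theorem~\ref{thm:br}, except with
probability $8nL2^{-\lambda}<0.01$, no $H(t)$ at any scale has more than
$s/2+4\lambda\le s$ points with key at most $q_0$. So $q\ge q_0$ at the end. If
$r>W$, then $N_r\le2\beta\le s/4$, and hence $q=1$.

Suppose that $q_0<1$, so that $q_0>s/(8N')$. For each fixed power of two
$q'\in[q_0,1/2]$, define
\[
Y_{q'}=\sum_{C\text{ countable}}(q')^{-|A(C)|}\,
\mathbf 1[\text{all keys in $A(C)$ are at most $q'$}].
\]
The witness sets are disjoint and have size at most $k\le\lambda/2$. So the
terms have mean $1$ and are pairwise independent, and
\[
\mathrm{Var}\,Y_{q'}\le N'\left(\frac{8N'}{s}\right)^k
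\le N_r^2\,\frac{8^kn^{k-1}}{s^k}
\le\frac{N_r^2}{100M^2L\log(2n)} .
\]
Apply Chebyshev's inequality and a union bound over the $L$ scales and the at
most $\log n$ values of $q'$. Except with probability $0.01$, every $Y_{q'}$ is
within $N_r/M$ of its mean. Finally, $\hat c_r=Y_q$ when $q<1$.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:error}. By
Lemmas~\ref{lem:sparse}, \ref{lem:sandwich} and~\ref{lem:sample}, with
probability at least $0.97$ every scale satisfies
\[
c((1+2\eta)r)-\xi_r\ \le\ \hat c_r\ \le\ c((1-\eta)r)+\xi_r ,
\]
where $\xi_r=\ell_r+3N_r/M$ for $r\le W$ and $\xi_r=0$ for $r>W$. Since
$2^\eta-1\le\eta$, Lemma~\ref{lem:total} bounds the total effect of the
$\xi_r$ on $\hat W$ by
\[
\eps W/2+6\eta\beta LW/M\le(\eps/2+\eta)W .
\]

The function $F=c-1$ is nonincreasing and vanishes from $\Delta$ on. It also
satisfies $F(0)\le W$, since nonzero distances are at least $1$. The intervals
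$[r,2^\eta r)$ are disjoint and cover $[2\eta,\Delta]$. So
by~\eqref{eq:int},
\begin{align*}
\sum_r(2^\eta-1)r\,F((1-\eta)r)
&\le\int_0^\infty F\big((1-\eta)2^{-\eta}v\big)\,dv=\frac{2^\eta W}{1-\eta},\\
\sum_r(2^\eta-1)r\,F((1+2\eta)r)
&\ge\int_{2\eta}^\infty F\big((1+2\eta)v\big)\,dv\ge\frac{W}{1+2\eta}-2\eta W .
\end{align*}
Hence $|\hat W-W|\le(\eps/2+O(\eta))W\le\eps W$. \hfill$\Box$

\section{Proof of Theorem \ref{thm:space}}\label{sec:space}

\begin{lemma}
A point $y$ can be fetched in one pass while storing $O(M\log K)$ points.
\end{lemma}

\begin{proof}
For each candidate radius $\rho$, keep a list of the alive points in
$B(y,\rho)$. When $x$ arrives, remove the listed points that $x$ kills. This is
possible because $u$ can be recomputed from a stored position. Then add $x$ if
it lies in the ball. Discard a list permanently when it reaches $M$ points. The
list for $\rho$ lasts to the end exactly when $\rho<D(y)$, and it then equals
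$H\cap B(y,\rho)$.
\end{proof}

At each scale the first pass holds at most $s+1$ points. Every later pass runs
at most $s$ explorations, each of which fetches at most $M$ points. The total
is $O(LsM^2\log K)$ points, with their positions. A hash function is a
polynomial of degree less than $\lambda$ over the field of size $Q$, and takes
$\lambda\log Q$ bits. The final count uses only the stored sets. This proves
Theorem~\ref{thm:space}. \hfill$\Box$

\section{Streams with Deletions}

When points can be deleted, distances to later points are no longer useful. In
$\ell_1$ and $\ell_2$ we can take the sparsifier from a random grid instead, as
in~\cite{indyk,ccjlw}, and keep the rest of the proof.

\begin{theorem}\label{thm:turnstile}
Let $P\subseteq\{1,\dots,\Delta\}^d$ be a set of at most $n$ points under
$\ell_1$ or $\ell_2$, given by $\poly(n)$ insertions and deletions. The
guarantee of Theorem~\ref{thm:error} can be achieved with the same number of
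passes and $n^{1-1/k}\,\poly(d,\log(n\Delta),1/\eps)$ bits.
\end{theorem}

\begin{proof}
Use the scales up to $2d\Delta$, and redefine $\beta=800Ld^2/\eta$. At scale
$r$, put $a=\max(1,\lfloor\eta r/(4d)\rfloor)$. Partition $\mathbb Z^d$ into
cubes of side $a$, shifted by a uniformly random integer vector modulo $a$. Let
$H$ consist of the least corners of the cubes that meet $P$, ordered
lexicographically, and put $H(t)=H$ for all $t$.

Property (P1) is immediate. An MST edge joins different cubes with probability
at most its $\ell_1$ length divided by $a$. So the expectation of $|H|$ is at
most $1+dW/a\le1+8d^2W/(\eta r)$. By Markov's inequality, (P2) holds at all
scales with probability $0.99$. Property (P3) follows from (P2), since the sets
in it are disjoint subsets of $H$.

We use the standard sparse recovery sketch (see~\cite{jst}). For a vector of
dimension $U$ with integer entries bounded by $\poly(n)$, it takes
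$m\cdot\poly(\log(Un/\delta))$ bits. With probability $1-\delta$ it returns the
vector if it has at most $m$ nonzero entries, and otherwise reports that it has
more.

Apply this sketch to the vector of cube counts, with $\lambda$-wise independent
keys assigned to the cubes. In the first pass, keep one sketch with $m=s$ for
each power of two $q\in[1/n,1]$, restricted to keys at most $q$. Use the
largest $q$ whose sketch returns a vector. To fetch $y$, keep one sketch with
$m=M-1$ for each candidate ball, restricted to the corners in that ball. Give
every sketch fresh coins, and take $\delta$ so small that all succeed with
probability $0.99$. The seeds and fetched sets are then as the analysis
requires, and everything from Lemma~\ref{lem:sandwich} on applies.
\end{proof}

\section{Space Lower Bounds}

Both bounds hold for insertion-only streams in $\{0,\dots,4\}^d$ under
$\ell_2$, with $d=O(\log^2n)$ and success probability $2/3$. Constants may
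depend on the fixed accuracy, except for those in exponents, which are
absolute.

We describe the instances with orthonormal vectors $e_1,\dots,e_n$. To reduce
the dimension, fix $\delta>0$ and a prime
$b=\Theta(\delta^{-1}\log n)$ with $\delta b\ge\lceil\log n\rceil$. Replace
$e_i$ by the indicator vector in $\{0,1\}^{b^2}$ of the graph of the polynomial
over $\mathbb F_b$ whose coefficients are the bits of $i-1$. After division by
$\sqrt b$, these are unit vectors with inner products in $[0,\delta]$. The norm
of any combination of at most four of them is thus preserved within
$1\pm4\delta$. The same then holds for all distances and MST weights below. The
replacement is computable in polylogarithmic space.

\begin{theorem}[\cite{an}]\label{thm:an}
Fix $\ell\ge3$ and $p$. A graph on $n=6t\ell$ vertices consists of $4t$
disjoint paths with $\ell-1$ edges each, together with either $2t$ disjoint
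$\ell$-cycles or $t$ disjoint $2\ell$-cycles. Deciding which case holds from
$p$ passes over its edges requires $\Omega(n^{1-O(p/\ell)})$ bits.
\end{theorem}

\begin{theorem}\label{thm:lb}
For fixed $\eps\le1/450$ and $p$, a $(1\pm\eps)$-approximation of $W$ in $p$
passes requires $\Omega(n^{1-O(\eps p)})$ bits. In particular, for fixed $k$,
space $n^{1-1/k+o(1)}$ requires $p=\Omega(1/(\eps k))$.
\end{theorem}

\begin{proof}
Take $\ell=\lfloor1/(150\eps)\rfloor$ and $\delta=\eps/4$. Turn each edge $ij$
of the graph in Theorem~\ref{thm:an} into the point $e_i+e_j$. Two points are
at distance $\sqrt2$ if their edges meet, and at distance $2$ otherwise. Both
cases have $m=6t\ell-4t$ edges, and the number of components is $c=6t$ or
$c=5t$. So
\[
W=\sqrt2\,(m-c)+2(c-1).
\]
The two values differ by more than $t/2$, and both are at most $12t\ell$. The
estimate and the dimension reduction together have relative error at most
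$3\eps$. Since $6\eps<1/(24\ell)$, the estimate separates the two cases.
\end{proof}

The next theorem strengthens both the factor and the space in the one pass
bound of~\cite{ccjlw}.

\begin{theorem}\label{thm:onepass}
For fixed $0<\alpha<0.4$, a one pass algorithm whose output lies in
$[W,(\sqrt2-\alpha)W]$ requires $\Omega(n)$ bits.
\end{theorem}

\begin{proof}
Let $m=\lfloor\alpha n/100\rfloor$ and $\delta=\alpha/100$. Alice has a set
$A\subseteq\{1,\dots,m\}$ and Bob has an index $i\le m$. Deciding whether
$i\in A$ needs a message of $\Omega(m)$ bits from Alice~\cite{knr}.

Alice inserts $3e_j$ for each $j\in A$. Bob inserts $3e_i+e_j$ for each
$m<j\le n$, repeating his last point to bring the length to $n$. If $i\in A$,
joining all points to $3e_i$ gives $W\le(n-m)+5m$. If $i\notin A$, each of
Bob's $n-m$ distinct points is at distance at least $\sqrt2$ from every other
distinct point, so $W\ge\sqrt2\,(n-m-1)$. For large $n$, and after the
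dimension reduction, the ratio is at least
$\sqrt2\,(1-\alpha/10)(1-8\delta)>\sqrt2-\alpha$.
\end{proof}

Since $(1+\eps)/(1-\eps)<\sqrt2$ for $\eps\le1/6$, this rules out a one pass
$(1\pm\eps)$-approximation in $o(n)$ bits for such $\eps$.

\section{Conclusion and Open Problems}

For fixed small $\eps$ and fixed $k$, estimating the MST weight within
$1\pm\eps$ in $\tilde O(n^{1-1/k})$ space takes $\Theta(1+1/(\eps k))$ passes.
This holds in general metrics, and in Euclidean space with or without
deletions. Polylogarithmic space takes $\Theta(1/\eps)$ passes, and sublinear
space takes exactly two.

With three or more passes, the exponent of $n$ in the space is
$1-\Theta(\eps p)$ until it reaches zero. With exactly two passes we have only
placed it between $1-O(\eps)$ and $1-\Omega(\eps^2/\log(2/\eps))$, and closing
this gap remains open. We have also made no attempt to optimize the powers of
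$\log(n\Delta)$ and $1/\eps$ in the space, which are large.

\end{document}
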